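\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\crg{\mathop{\rm cr}\nolimits}
\def\rcr{\overline{\hbox{\rm cr}}}
\def\pscr{\widetilde{\hbox{\rm cr}}}
\def\eps{\varepsilon}

\begin{document}

\title{On $\leq$$k$-edges, outer layers, and $3$-decomposability\\
of optimal geometric drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of $n$ points in general position in the plane is \emph{optimal} if
the straight-line drawing of $K_n$ on it has the least possible number of
crossings. A \emph{$(\le k)$-edge} is a line spanned by two of the points
that has at most $k$ points on one side. Every set has at least
$3\binom{k+2}{2}$ such lines when $k\le n/2-2$. It has been conjectured
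that, for $n$ divisible by $3$, optimal sets attain this bound for all
$k<n/3$, and hence are \emph{$3$-decomposable}: they split into three
equal clusters, each of which lies between the other two in some
orthogonal projection. We prove that, for all sufficiently large $n$, every
optimal set has exactly $3\binom{k+2}{2}$ $(\le k)$-edges for every
$k\le n/4$. It follows that the outermost three quarters of its points form
a $3$-decomposable set, and that its first $\lceil n/8\rceil$ convex layers
are triangles. Previously only the first two convex layers were known to be
triangles. The same results hold for optimal pseudolinear drawings.
\end{abstract}

\section{Introduction}

We study three related features of the point sets that minimize the
rectilinear crossing number of the complete graph: their numbers of
$(\le k)$-edges, their outer layers, and their division into three
clusters. Point sets are always finite and planar, with no three points on
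a line.

For a point set $P$, let $\crg(P)$ be the number of pairs of crossing
segments with ends in $P$. This is also the number of \emph{convex
quadruples} of $P$, that is, of $4$-subsets in convex position. Let
$\rcr(n)$ be the minimum of $\crg(P)$ over all sets of $n$ points, and call
$P$ \emph{optimal} if it attains this minimum. The question of finding
$\rcr(n)$ goes back to Erd\H{o}s and Guy \cite{EG}, and the limit of
$\rcr(n)/\binom n4$ is the constant in Sylvester's four point problem
\cite{SW}.

A line spanned by two points of $P$ is a \emph{$k$-edge} if its smaller
side contains exactly $k$ points of $P$. We write $E_k(P)$ for the number
of $k$-edges, and $E_{\le k}(P)=E_0(P)+\dots+E_k(P)$. \'Abrego and
Fern\'andez-Merchant \cite{AF} and Lov\'asz et al.\ \cite{LVWW} proved that
\begin{equation}\label{basic}
E_{\le k}(P)\ge 3\binom{k+2}{2}\qquad\text{for }0\le k\le n/2-2,
\end{equation}
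and that
\begin{equation}\label{identity}
\crg(P)=\sum_{k=0}^{\lfloor n/2\rfloor-2}(n-2k-3)E_{\le k}(P)+O(n^3).
\end{equation}
After successive improvements of (\ref{basic}) for $k\ge n/3$, \'Abrego,
Cetina, Fern\'andez-Merchant, Lea\~nos, and Salazar \cite{ACFLS2} obtained
the lower bound in
\begin{equation}\label{bounds}
\frac{277}{729}\binom n4-O(n^3)\le\rcr(n)\le0.380488\binom n4+O(n^3),
\end{equation}
where $277/729=0.379972\ldots$ The upper bound is due to the same authors
\cite{ACFLS}. It has since been lowered slightly \cite{ADFGH}, but
(\ref{bounds}) is enough for our purposes.

There is no conjectured value for $\rcr(n)$, but there is a conjectured
shape for the optimal sets. A point set is \emph{$3$-decomposable} if it
has a partition into three parts of the same size, and an enclosing
triangle, such that each part lies between the other two in the orthogonal
projection onto one of the sides. \'Abrego et al.\
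\cite[Conjecture~1]{ACFLS} conjectured that all optimal sets are
$3$-decomposable when $3$ divides $n$, and \cite{ACFLS2} closes with a
version of this conjecture. Cetina et al.\ \cite{CHLV} showed that
$3$-decomposability follows from equality in (\ref{basic}) for all $k<n/3$,
and they conjectured that optimal sets have this stronger property
\cite[Conjecture~26]{CHLV}. The evidence comes from the values of $n$ for
which $\rcr(n)$ is known, namely $n\le27$ and $n=30$, and from the best
drawings found for larger $n$. A recent account is given in \cite{GHL}.

For general $n$, the known results reach only two layers into the set. The
\emph{first convex layer} of $P$ is the vertex set of its convex hull, and
the later convex layers are found by deleting it and repeating. Aichholzer
et al.\ \cite{AGOR} proved that the first convex layer of an optimal set is
a triangle, which is equality in (\ref{basic}) for $k=0$. Balogh et al.\
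\cite{BLPRS} proved this for pseudolinear drawings, and Lea\~nos et al.\
\cite{LLRR} showed that the second convex layer of an optimal set is a
triangle when $n\ge8$. The bounds in (\ref{bounds}) do not by themselves
give exact statements of this kind. They differ by a quantity of order
$n^4$, whereas one additional $k$-edge contributes only $O(n^2)$ to
(\ref{identity}).

Our main tool is Theorem~\ref{central} in Section~\ref{sec:central}. It is
an inequality for the numbers of convex quadruples through the pairs of
points of an optimal set. We derive from it that the following holds for
every optimal set $P$ with sufficiently many points, whether or not $3$
divides $n=|P|$.

\begin{enumerate}
\item Theorem~\ref{exact} in Section~\ref{sec:exact} shows that
\[
E_{\le k}(P)=3\binom{k+2}{2}\qquad\text{for every }0\le k\le n/4.
\]
\item Theorem~\ref{structure} in Section~\ref{sec:structure} shows that
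$P$ becomes $3$-decomposable after fewer than $n/4$ of its deepest points
are deleted.
\item The same theorem shows that the first $\lceil n/8\rceil$ convex
layers of $P$ are triangles.
\end{enumerate}

Thus the conjecture of Cetina et al.\ holds, for large $n$, in three
quarters of its range. We do not settle the range $n/4<k<n/3$, and both
conjectures remain open in their full form. All three statements are also
proved for optimal pseudolinear drawings, in the language of allowable
sequences recalled in Section~\ref{sec:allowable}.

The argument runs as follows. In Section~\ref{sec:convex} we use
Theorem~\ref{central} to show that the dual arrangement of an optimal set
has no triangular cells at its outer levels, apart from the one
corresponding to the convex hull. This makes $E_k(P)$ a convex function of
$k$. As $E_k(P)$ is an integer, a single $k$-edge in excess of
(\ref{basic}) then forces a quadratic excess at deeper levels. For a random
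sample of $P$, convexity extends almost to one third of the sample size.
Over this longer range the excess costs more crossings than the gap in
(\ref{bounds}) allows.

\section{\label{sec:allowable}Allowable sequences and optimal
configurations}

We use the encoding of Goodman and Pollack \cite{GP}. A \emph{simple
allowable sequence} on a set $P$ of $n$ elements, which we call points, is
a sequence $(\pi_t)_{t\in\mathbb Z}$ of permutations of $P$ with two
properties: $\pi_{t+1}$ arises from $\pi_t$ by transposing two neighbors,
and $\pi_{t+\binom n2}$ is $\pi_t$ written backwards. A \emph{halfperiod}
consists of $\binom n2$ consecutive transpositions, and a \emph{period} of
twice as many. An \emph{$i$-transposition} exchanges the points in
positions $i$ and $i+1$. Each pair of points is transposed once in every
halfperiod. In a period it therefore takes part in one $i$-transposition
and one $(n-i)$-transposition, for some $i$.

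The orders in which a point set projects onto a rotating directed line form
such a sequence. If some spanned lines are parallel, then several disjoint
transpositions happen at once, and we list them in any order. By a
\emph{configuration} we mean either a point set together with this
sequence, or an arbitrary simple allowable sequence. A subset of a
configuration is again a configuration.

The two \emph{sides} of a pair $pq$ are the sets of points that precede and
follow $p$ and $q$ when these are transposed. This defines $k$-edges and
convex layers for every configuration. Let $e_i$ be the number of
$i$-transpositions in a period, and put $e_0=0$. Then
\begin{equation}\label{ei}
e_i=E_{i-1}(P)\qquad\text{for }1\le i<n/2.
\end{equation}
Following \cite{ACFLS2}, the \emph{$j$th depth layer} consists of the
points that lie on a $(j-1)$-edge and on no $k$-edge with $k<j-1$. A
configuration is \emph{$3$-decomposable} if it has a partition into three
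parts of the same size such that, for each part, some permutation lists
that part after all of a second part and before all of the third.

Any four points of a configuration have the same side relations as some
four points of the plane, so convex quadruples are defined. They satisfy
the following elementary rule.
\begin{itemize}
\item[($*$)] If $x$ and $y$ are on the same side of $pq$, then
$\{p,q,x,y\}$ is convex if and only if $p$ and $q$ are on the same side of
$xy$. If $x$ and $y$ are on opposite sides of $pq$, then $\{p,q,x,y\}$ is
convex if and only if $p$ and $q$ are on opposite sides of $xy$.
\end{itemize}
We let $\crg(P)$ be the number of convex quadruples. Its minimum over all
simple allowable sequences on $n$ points is the pseudolinear crossing
number $\pscr(n)$, and $\pscr(n)\le\rcr(n)$. An \emph{optimal
configuration} is either a point set with $\crg(P)=\rcr(n)$ or a simple
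allowable sequence with $\crg(P)=\pscr(n)$.

Statements (\ref{basic}) and (\ref{identity}) hold for all configurations.
So does the lower bound in (\ref{bounds}), and we need the form in which it
is proved in \cite[proof of Theorem~3]{ACFLS2}. That proof gives numbers
$L(k,n)$ such that $E_{\le k}(P)\ge L(k,n)$ for every configuration of $n$
points, $L(k,n)=3\binom{k+2}{2}$ for $k<\lfloor n/3\rfloor$, and
\[
\sum_{k=0}^{\lfloor n/2\rfloor-2}(n-2k-3)L(k,n)\ge
\frac{277}{729}\binom n4-O(n^3).
\]
Define the \emph{excess}
\[
\Delta_k(P)=E_{\le k}(P)-3\binom{k+2}{2},
\]
which is nonnegative for $k\le n/2-2$. By Identity (\ref{identity}), every
configuration of $n$ points satisfies
\begin{equation}\label{withexcess}
\crg(P)\ge\frac{277}{729}\binom n4
+\sum_{k<\lfloor n/3\rfloor}(n-2k-3)\Delta_k(P)-O(n^3).
\end{equation}
Constants in the $O$ notation are absolute, except for their dependence on
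a displayed subscript.

\section{\label{sec:central}The Central Theorem}

Let $P$ be a configuration of $n$ points. Let $c(p)$ be the number of
convex quadruples containing the point $p$, and $c(p,q)$ the number
containing two distinct points $p$ and $q$. Define
\[
d(p,q)=\frac12-\frac{2c(p,q)}{n^2}.
\]
Then $|d(p,q)|\le1/2$. We write $d_P$ when the configuration has to be
specified.

The next theorem says that, in an optimal configuration, $d$ satisfies
inequalities of negative type, as squared Euclidean distances do \cite{S}.
The proof deletes some points and duplicates others, as in Zykov's
symmetrization \cite{Z}. The conclusion is a discrete second order
optimality condition, in the spirit of Motzkin and Straus \cite{MS}. The
idea of placing the duplicate of a point on a line that halves the set
comes from the constructions in \cite{AAK,AF2}.

\begin{theorem}\label{central}
Let $P$ be an optimal configuration of $n$ points, and let $X$ and $Y$ be
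disjoint subsets of $P$ with $r$ points each. Then
\begin{multline*}
\sum_{\{p,q\}\subseteq X}d(p,q)+\sum_{\{p,q\}\subseteq Y}d(p,q)
+\frac{2}{n^2}\Bigl|\sum_{p\in X}c(p)-\sum_{p\in Y}c(p)\Bigr|\\
\le\sum_{p\in X,\ q\in Y}d(p,q)+O_r(1/n).
\end{multline*}
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $r$. The proof has three steps.

\subsubsection*{Adding a twin}

Let $p$ be a point of a configuration of $l$ points. We claim that a new
point $p'$, the \emph{twin} of $p$, can be added so that
\begin{itemize}
\item[(T1)] the side relations among the old points are unchanged, and they
remain the same when $p$ is replaced by $p'$;
\item[(T2)] $p$ and $p'$ are on the same side of every pair of other
points;
\item[(T3)] the sizes of the two sides of $pp'$ differ by at most one.
\end{itemize}
For a point set, take a line through $p$ that avoids the other points and
divides them as evenly as possible. Put $p'$ on this line, sufficiently
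close to $p$. For an allowable sequence, work in one halfperiod. Replace
$p$ by the two neighbors $p,p'$, and replace each transposition of $p$ with
a point $x$ by the two consecutive transpositions that move $x$ past both.
In the old halfperiod, $p$ moves in unit steps from some position $i$ to
position $l+1-i$, so at some moment it occupies position $\lceil
l/2\rceil$. Insert the transposition of $p$ and $p'$ at that moment. Every
pair is now transposed exactly once, and (T1)--(T3) hold. In particular, a
point set remains a point set, and a simple allowable sequence remains a
simple allowable sequence.

\subsubsection*{Counting the new quadruples}

Delete $Y$ from $P$, and then add a twin to each point of $X$, one at a
time. The resulting configuration $P'$ has $n$ points, so
$\crg(P')\ge\crg(P)$. Put $m_p=1$ for $p\in X$, $m_p=-1$ for $p\in Y$, and
$m_p=0$ otherwise. Thus $p$ has $1+m_p$ copies in $P'$.

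By (T1), the number of convex quadruples of $P'$ that contain no pair of
twins is $\sum_T\prod_{p\in T}(1+m_p)$, where $T$ runs over the convex
quadruples of $P$. Only $O_r(n)$ quadruples contain three or more points of
$X\cup Y$. Expanding the product, we find that this number equals
\[
\crg(P)+\sum_p m_pc(p)+\sum_{\{p,q\}}m_pm_qc(p,q)+O_r(n).
\]

Now fix a pair of twins $p,p'$, and let $x,y$ be two other points of $P'$
that are not twins of each other. By (T1) and (T2), $p$ and $p'$ are on the
same side of $xy$. By ($*$), the quadruple $\{p,p',x,y\}$ is convex only if
$x$ and $y$ are on the same side of $pp'$. By (T3), each side of $pp'$ has
at most $n/2+r$ points of $P'$. Hence at most $n^2/4+O_r(n)$ convex
quadruples contain both $p$ and $p'$. There are $r$ pairs of twins, and
therefore
\begin{equation}\label{change}
0\le\crg(P')-\crg(P)\le
\sum_p m_pc(p)+\sum_{\{p,q\}}m_pm_qc(p,q)+\frac{rn^2}{4}+O_r(n).
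\end{equation}

\subsubsection*{Final calculations}

Since $\sum_p m_p=0$ and $\sum_p m_p^2=2r$, we have
$\sum_{\{p,q\}}m_pm_q=-r$. Substitute $c(p,q)=n^2/4-n^2d(p,q)/2$ in
(\ref{change}). The term $rn^2/4$ cancels, and what remains is
\[
\sum_{\{p,q\}}m_pm_qd(p,q)\le\frac{2}{n^2}\sum_p m_pc(p)+O_r(1/n).
\]
Interchanging $X$ and $Y$ leaves the left side unchanged and reverses the
sign of the sum on the right. The two inequalities together give the
theorem.
\end{proof}

For a configuration $P$ of $n$ points, put
\[
\delta=\frac12-\frac{\crg(P)}{\binom n4}.
\]
By (\ref{withexcess}),
\begin{equation}\label{delta}
\delta\le\frac{175}{1458}+O(1/n),\qquad\text{where }
\frac{175}{1458}=0.120027\ldots
\end{equation}

\begin{corollary}\label{rows}
Let $P$ be an optimal configuration of $n$ points. For all distinct
$p,q\in P$,
\[
d(p,q)\ge-O(1/n)\qquad\text{and}\qquad
\frac1n\sum_{x\ne p}d(p,x)=\delta+O(1/n).
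\]
\end{corollary}

\begin{proof}
For $r=1$, Theorem~\ref{central} reads
$2|c(p)-c(q)|/n^2\le d(p,q)+O(1/n)$. This gives the first claim. It also
shows that any two of the numbers $c(p)$ differ by $O(n^2)$. Their average
is $4\crg(P)/n$, so $c(p)=4\crg(P)/n+O(n^2)$ for every $p$. Since
$\sum_{x\ne p}c(p,x)=3c(p)$,
\[
\frac1n\sum_{x\ne p}d(p,x)=\frac12-\frac{6c(p)}{n^3}+O(1/n)
=\frac12-\frac{24\crg(P)}{n^4}+O(1/n).\qedhere
\]
\end{proof}

For an ordered triple of distinct points, define
\[
\tau(a,z,b)=d(a,b)-d(a,z)-d(z,b).
\]
This is the amount by which $d$ violates the triangle inequality. We need
one bound on $\tau$ for all triples and a better one for almost all
triples. For the latter we use a theorem of Erd\H{o}s \cite{E}: given
$\eta>0$ and $M$, if $n=|P|$ is large enough, then every set of at least
$\eta n^3$ elements of $P\times P\times P$ contains a product $A\times
Z\times B$ with $|A|=|Z|=|B|=M$.

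\begin{corollary}\label{triples}
Let $P$ be an optimal configuration of $n$ points.
\begin{itemize}
\item[\rm(i)] Every triple satisfies $\tau(a,z,b)\le\delta+O(1/n)$.
\item[\rm(ii)] Let $\eps,\eta>0$. If $n$ is large enough in terms of $\eps$
and $\eta$, then fewer than $\eta n^3$ triples satisfy
$\tau(a,z,b)\ge\delta/2+\eps$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For $x\notin\{a,z,b\}$, Theorem~\ref{central} with $X=\{a,b\}$ and
$Y=\{z,x\}$ gives
\[
\tau(a,z,b)\le d(a,x)+d(b,x)-d(z,x)+O(1/n).
\]
By Corollary~\ref{rows}, the average of the right side over $x$ is
$\delta+O(1/n)$.

(ii) Let $M=\lceil1/\eps\rceil$. If the claim fails for a large $n$, then
there are $M$-sets $A,Z,B$ such that every element of $A\times Z\times B$
is a triple of distinct points with $\tau\ge\delta/2+\eps$. In particular,
the three sets are disjoint. Let $W$ be a uniformly random $M$-subset of
the remaining points. For disjoint sets $U$ and $V$, write
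$d(U,V)=\sum_{u\in U,v\in V}d(u,v)$.

Apply Theorem~\ref{central} with $X=A\cup B$ and $Y=Z\cup W$. By
Corollary~\ref{rows}, we may drop from its left side the pairs inside $A$,
inside $B$, and inside $Z$. We obtain
\begin{multline*}
d(A,B)-d(A,Z)-d(Z,B)\\
\le d(A,W)+d(B,W)-d(Z,W)-\sum_{\{w,w'\}\subseteq W}d(w,w')+O_M(1/n).
\end{multline*}
The left side is $M^2$ times the average of $\tau$ over $A\times Z\times
B$. By Corollary~\ref{rows}, every term $d(p,w)$ or $d(w,w')$ on the right
has expectation $\delta+O_M(1/n)$. Hence
\[
M^2\Bigl(\frac\delta2+\eps\Bigr)\le
\Bigl(M^2-\binom M2\Bigr)\delta+O_M(1/n)
=M^2\Bigl(\frac\delta2+\frac{\delta}{2M}\Bigr)+O_M(1/n).
\]
Since $\delta/(2M)\le\eps/4$, this is false for large $n$.
\end{proof}

\section{\label{sec:convex}Triangular blocks and convexity of the number of
$k$-edges}

In this section $P$ is any configuration of $n$ points, and $1\le i<n/2$.
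The $i$-transpositions cut its sequence of permutations into
\emph{$i$-blocks}, and a period contains $e_i$ of them. The set of points
in the first $i$ positions is constant on an $i$-block. The \emph{weight}
of an $i$-block is the total number of $(i-1)$-transpositions and
$(i+1)$-transpositions inside it.

The weight is never $0$. Otherwise the two $i$-transpositions that bound
the block would be consecutive transpositions of the same pair, which
forces $i=n-i$. We call a block of weight $1$ \emph{triangular}. In the
dual arrangement of pseudolines, a block of weight $w$ is a cell with $w+2$
sides.

\begin{lemma}\label{triangle}
If $P$ has a triangular $i$-block, then some triple satisfies
\[
\tau(a,z,b)\ge\frac12\Bigl(1-\frac{2i}{n}\Bigr)^2-O(1/n).
\]
\end{lemma}

\begin{proof}
Inside the block, one of the positions $i$ and $i+1$ keeps its occupant,
which we call $z$. The other changes its occupant exactly once, say from
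$a$ to $b$. So the block begins with the transposition of $a$ and $z$,
contains the transposition of $a$ and $b$, and ends with the transposition
of $z$ and $b$. Throughout the block, $z$ is a neighbor of $a$ or of $b$,
and the gap between positions $i$ and $i+1$ separates $z$ from both $a$ and
$b$.

Let $R=P\setminus\{a,z,b\}$, and let $S$ be the set of points of $R$ that
occupy one of the first $i$ positions during the block. Then $|S|$ is $i-1$
or $i-2$. In each of the three transpositions just listed, the points of
$R$ that precede the transposed pair are exactly those of $S$. Thus the
pairs $az$, $zb$, and $ab$ all divide $R$ into $S$ and $R\setminus S$.

Fix distinct $x,y\in R$. We claim that $z$ is on the same side of $xy$ as
at least one of $a$ and $b$. Consider the halfperiod that starts with the
transposition of $a$ and $z$ at the beginning of the block. The only later
transposition in it that can change whether $z$ lies between $a$ and $b$ is
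that of $z$ and $b$. So $z$ lies between $a$ and $b$ from the end of the
block to the end of the halfperiod. Consequently, when $x$ and $y$ are
transposed, either $z$ is a neighbor of $a$ or $b$, or it lies between
them. In both cases the claim follows.

For $p,q\in\{a,z,b\}$, let $s(p,q)$ be $1$ if $p$ and $q$ are on opposite
sides of $xy$, and $0$ otherwise. The claim says that
$s(a,b)=s(a,z)+s(z,b)$. Let $I(p,q)$ be $1$ if $\{p,q,x,y\}$ is convex, and
$0$ otherwise. If $x$ and $y$ are both in $S$ or both in $R\setminus S$,
then ($*$) gives $I=1-s$ for all three pairs, and so
\[
I(a,z)+I(z,b)-I(a,b)=1.
\]
Otherwise ($*$) gives $I=s$ for all three pairs, and the same expression is
$0$.

We sum over $\{x,y\}$. The only quadruples not yet counted are those that
contain all of $a,z,b$, and each convex one contributes $1+1-1\ge0$. Hence
\[
c(a,z)+c(z,b)-c(a,b)\ge\binom{|S|}{2}+\binom{n-3-|S|}{2}.
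\]
By the definition of $d$,
\begin{align*}
\tau(a,z,b)&=\frac{2}{n^2}\bigl(c(a,z)+c(z,b)-c(a,b)\bigr)-\frac12\\
&\ge\Bigl(\frac in\Bigr)^2+\Bigl(1-\frac in\Bigr)^2-\frac12-O(1/n)
=\frac12\Bigl(1-\frac{2i}{n}\Bigr)^2-O(1/n).\qedhere
\end{align*}
\end{proof}

When there are no triangular blocks, any excess over (\ref{basic}) has to
grow.

\begin{lemma}\label{growth}
Let $0\le k_0\le K\le n/2-2$ be integers, and suppose that $P$ has no
triangular $i$-block with $1\le i\le K$. If $\Delta_{k_0}(P)>0$, then
\[
\Delta_k(P)\ge\tfrac12(k-k_0)^2\qquad\text{for }k_0\le k\le K.
\]
\end{lemma}

\begin{proof}
Let $1\le i\le K$. The weights of the $e_i$ $i$-blocks of a period add up
to $e_{i-1}+e_{i+1}$, and each of them is at least $2$. Hence
\[
e_{i-1}+e_{i+1}\ge2e_i.
\]
Put $f_i=e_i-3i$. Then $f_0=0$, and $f_1\ge0$ by (\ref{basic}). So the
differences $f_{i+1}-f_i$, for $0\le i\le K$, form a nondecreasing sequence
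of nonnegative integers. By (\ref{ei}), $\Delta_k(P)=f_1+\dots+f_{k+1}$ for
$k\le K$.

Since $\Delta_{k_0}(P)>0$, one of the differences with $i\le k_0$ is
positive. Thus $f_{i+1}-f_i\ge1$ for $k_0\le i\le K$, and $f_i\ge i-k_0$
for $k_0\le i\le K+1$. Summing, $\Delta_k(P)\ge\binom{k-k_0+2}{2}$.
\end{proof}

\section{\label{sec:exact}Exact number of $(\le k)$-edges for $k\le n/4$}

We now prove the main result.

\begin{theorem}\label{exact}
There is an integer $n_0$ such that every optimal configuration $P$ of
$n\ge n_0$ points satisfies
\[
E_{\le k}(P)=3\binom{k+2}{2}\qquad\text{for all }0\le k\le n/4.
\]
\end{theorem}

\begin{proof}
Part (ii) of Corollary~\ref{triples} has exceptional triples. We avoid them
by passing to a sample, using the following lemma. Its proof is given at
the end of the section.

\begin{lemma}\label{sample}
Let $\eps>0$, let $N$ be large enough in terms of $\eps$, and let
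$n\ge4N^2$. Let $P$ be a configuration of $n$ points, let $k\ge0$, and let
$\mathcal B$ be a set of at most $n^3/(4N^3)$ ordered triples of distinct
points of $P$. Then there is a subset $Q$ of $N$ points such that
\begin{itemize}
\item[\rm(a)] no triple of $\mathcal B$ has all its points in $Q$;
\item[\rm(b)] $|d_Q(p,q)-d_P(p,q)|\le\eps$ for all distinct $p,q\in Q$;
\item[\rm(c)] at least $(E_{\le k}(P)/n^2-\eps)N^2$ pairs of $Q$ have at
most $(k/n+\eps)N$ points of $Q$ on one side;
\item[\rm(d)] $\crg(Q)/\binom N4\le\crg(P)/\binom n4+\eps$.
\end{itemize}
\end{lemma}

Put $\eps=10^{-6}$. Fix a sufficiently large constant $N$, and let $n$ be
sufficiently large in terms of $N$. Suppose, for a contradiction, that $P$
is optimal and $\Delta_{k_0}(P)>0$ for some $k_0\le n/4$.

\subsubsection*{From one extra edge to a quadratic excess}

Let $K=\lfloor0.254n\rfloor$. By Corollary~\ref{triples}(i) and
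(\ref{delta}), every triple of $P$ has $\tau<0.1201$. On the other hand,
\[
\tfrac12(1-2\cdot0.254)^2=0.121032.
\]
By Lemma~\ref{triangle}, $P$ has no triangular $i$-block with $i\le K$.
Lemma~\ref{growth} now gives $\Delta_K(P)\ge\frac12(K-n/4)^2$. Since
$\frac12(0.004)^2=8\eps$, we get
\begin{equation}\label{quadratic}
E_{\le K}(P)\ge\Bigl(\tfrac32(0.254)^2+7\eps\Bigr)n^2.
\end{equation}

\subsubsection*{Passing to a sample}

Let $\mathcal B$ be the set of triples of $P$ with $\tau\ge0.0602$. By
(\ref{delta}), $\delta/2+\eps<0.0602$. So Corollary~\ref{triples}(ii), with
$\eta=1/(4N^3)$, shows that $|\mathcal B|\le n^3/(4N^3)$. Let $Q$ be the
set given by Lemma~\ref{sample} with $k=K$.

Put $k_1=\lfloor(0.254+\eps)N\rfloor$. By (c) and (\ref{quadratic}),
\[
E_{\le k_1}(Q)\ge\Bigl(\tfrac32(0.254)^2+6\eps\Bigr)N^2,
\]
whereas
\[
3\binom{k_1+2}{2}\le\Bigl(\tfrac32(0.254)^2+\eps\Bigr)N^2+O(N).
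\]
Hence $\Delta_{k_1}(Q)>0$, and $k_1\le0.255N$.

By (a) and (b), every triple of $Q$ has $\tau<0.0602+3\eps$, where $\tau$
is now computed in $Q$. Since
\[
\tfrac12(1-2\cdot0.326)^2=0.060552,
\]
Lemma~\ref{triangle} shows that $Q$ has no triangular $i$-block with
$i\le0.326N$. By Lemma~\ref{growth}, applied to $Q$,
\begin{equation}\label{sampleexcess}
\Delta_k(Q)\ge\tfrac12(k-0.255N)^2\qquad
\text{for }0.255N\le k\le0.326N.
\end{equation}

\subsubsection*{Counting the crossings of the sample}

Insert (\ref{sampleexcess}) into (\ref{withexcess}), discard the other
excesses, which are nonnegative, and compare the sum with an integral. This
gives
\[
\frac{\crg(Q)}{\binom N4}\ge\frac{277}{729}
+12\int_{0.255}^{0.326}(1-2x)(x-0.255)^2\,dx-O(1/N).
\]
The second term on the right equals
\[
1.96\,(0.071)^3-6\,(0.071)^4>0.000549,
\]
and $277/729>0.379972$. As $N$ is large, $\crg(Q)/\binom N4>0.38052$.

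However, $\crg(P)\le\rcr(n)$ for either kind of optimal configuration. So
(d) and the upper bound in (\ref{bounds}) give
\[
\frac{\crg(Q)}{\binom N4}\le0.380488+\eps+O(1/n)<0.3805.
\]
This contradiction shows that $\Delta_k(P)=0$ for all $k\le n/4$.
\end{proof}

\subsection*{Proof of the Lemma}

\begin{proof}[Proof of Lemma~\ref{sample}]
Choose $x_1,\dots,x_N$ independently and uniformly from $P$. We use the
bounded differences inequality \cite{M} in the following form. If a
function of at most $N$ independent variables changes by at most $4/N$ when
one variable is changed, then it differs from its mean by more than
$\eps/2$ with probability at most $2\exp(-\eps^2N/32)$. We apply this to
the functions listed below. Pairs and quadruples with a repeated point are
not counted as edges or as convex quadruples.

\begin{enumerate}
\item For each $i<j$, conditionally on distinct values $x_i=p$ and $x_j=q$:
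$2/N^2$ times the number of pairs $\{g,h\}$ of other indices for which
$\{p,q,x_g,x_h\}$ is convex. The mean is $2c(p,q)/n^2+O(1/N)$.
\item For each $i<j$, conditionally on values of $x_i$ and $x_j$ that span
a $(\le k)$-edge of $P$: $1/N$ times the number of indices $g$ for which
$x_g$ lies on the smaller side of this edge. The mean is at most $k/n$.
\item $1/N^2$ times the number of pairs $i<j$ for which $x_ix_j$ is a
$(\le k)$-edge of $P$. The mean is $E_{\le k}(P)/n^2+O(1/N)$.
\item The fraction of the $4$-sets of indices that give a convex quadruple.
The mean is $24\crg(P)/n^4\le\crg(P)/\binom n4$.
\end{enumerate}

There are at most $N^2$ functions. For large $N$, the terms $O(1/N)$ are
smaller than $\eps/2$ in absolute value, and the probability that some
function differs from its mean by more than $\eps/2$ is at most
$2N^2\exp(-\eps^2N/32)\le1/4$. The probability that two of the $x_i$
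coincide is at most $N^2/n\le1/4$. The probability that three of them form
a triple of $\mathcal B$ is at most $N^3|\mathcal B|/n^3\le1/4$.

So some outcome avoids all three events. For it, the set
$Q=\{x_1,\dots,x_N\}$ has $N$ points and satisfies (a). Item 1 gives (b),
items 2 and 3 give (c), and item 4 gives (d).
\end{proof}

\section{\label{sec:structure}A $3$-decomposable subset with three quarters
of the points}

In this section we translate Theorem~\ref{exact} into geometry. Equality in
(\ref{basic}) was linked to triangular layers by Aichholzer et al.\
\cite{AGOR3}, and equality for all $k<n/3$ was linked to
$3$-decomposability by Cetina et al.\ \cite{CHLV}. We need these
implications for part of the range and for allowable sequences, so we
include a proof.

\begin{theorem}\label{structure}
Let $P$ be an optimal configuration of $n$ points, with $n$ sufficiently
large, and let $m=\lfloor n/4\rfloor+1$.
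\begin{itemize}
\item[\rm(i)] Each of the first $m$ depth layers of $P$ has exactly three
points.
\item[\rm(ii)] The union of these layers, which has $3m>3n/4$ points, is
$3$-decomposable.
\item[\rm(iii)] The first $\lceil m/2\rceil\ge\lceil n/8\rceil$ convex
layers of $P$ are triangles.
\end{itemize}
\end{theorem}

\begin{proof}
We have $m<n/2$. By Theorem~\ref{exact} and (\ref{ei}), $e_i=3i$ for
$1\le i\le m$. Write $x|y$ for a transposition in which $x$ moves one
position to the right and $y$ moves one position to the left.

\subsubsection*{The outer transpositions}

We claim that there are distinct points $a_s,b_s,c_s$, for $1\le s\le m$,
such that for each $i\le m$ the $i$-transpositions of a period are, in
cyclic order,
\begin{equation}\label{list}
\begin{gathered}
a_i|b_1,\ a_{i-1}|b_2,\ \dots,\ a_1|b_i,\qquad
b_i|c_1,\ b_{i-1}|c_2,\ \dots,\ b_1|c_i,\\
c_i|a_1,\ c_{i-1}|a_2,\ \dots,\ c_1|a_i.
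\end{gathered}
\end{equation}
For $i=1$ this holds because $e_1=3$. Assume that it holds for the values
$1,\dots,i$, where $i<m$. We follow the occupant of position $i+1$ through
the $i$-blocks. Up to a cyclic change of the letters $a,b,c$, there are two
kinds of blocks.

In the block between $a_{s+1}|b_t$ and $a_s|b_{t+1}$, where $s,t\ge1$ and
$s+t=i$, the occupant changes from $a_{s+1}$ to $b_{t+1}$. So the block
contains an $(i+1)$-transposition. If it contains only one, then that one
is $a_{s+1}|b_{t+1}$.

In the block between $c_1|a_i$ and $a_i|b_1$, the occupant changes from
$c_1$ to $b_1$. These two points are exchanged with each other only by a
$1$-transposition and an $(n-1)$-transposition. So the block contains at
least two $(i+1)$-transpositions. If it contains only two, then they are
$c_1|w$ and $w|b_1$ for some point $w$.

There are $3(i-1)$ blocks of the first kind and three of the second. They
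account for at least $3(i-1)+6=e_{i+1}$ transpositions, so equality holds
in every block. Call the point $w$ above $a_{i+1}$, and define $b_{i+1}$
and $c_{i+1}$ in the same way. Then (\ref{list}) holds for $i+1$.

It remains to check that the points are distinct. In a period, a given pair
takes part in at most one $j$-transposition with $j<n/2$. The point
$a_{i+1}$ is exchanged with both $b_1$ and $c_1$ by $(i+1)$-transpositions.
For $s\le i$, the points $a_s$ and $c_s$ are exchanged with $b_1$, and
$b_s$ is exchanged with $c_1$, by $s$-transpositions. Hence $a_{i+1}$ is
none of the earlier points. Also $a_{i+1}\ne b_{i+1}$, because
$c_1|a_{i+1}$ and $b_{i+1}|c_1$ are different $(i+1)$-transpositions. The
other cases are symmetric, and the claim is proved.

\subsubsection*{The layers and the three clusters}

By (\ref{list}), the $j$th depth layer is $\{a_j,b_j,c_j\}$ for $j\le m$.
This proves (i).

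Put $A_s=\{a_1,\dots,a_s\}$, and define $B_s$ and $C_s$ likewise. After
$c_1|a_i$, the next $i$ of the $i$-transpositions remove $a_i,\dots,a_1$
from the first $i$ positions and bring in only points of $B_i$. So just
after $c_1|a_i$ these positions hold $A_i$. It follows that the sets which
occupy the first $i$ positions are exactly
\begin{equation}\label{sets}
A_s\cup B_t,\qquad B_s\cup C_t,\qquad C_s\cup A_t
\qquad(s,t\ge0,\ s+t=i).
\end{equation}

Consider the permutation just after $c_1|a_m$. For a point set with
parallel spanned lines, take it after all transpositions simultaneous with
this one, so that it is the order of an actual projection. Its first $m$
positions hold $A_m$, and position $m+1$ holds $c_1$. Its reverse also
belongs to the sequence, so its last $m$ positions hold one of the sets in
(\ref{sets}) with $i=m$. Since $m+1\le n-m$, that set contains neither
$a_1$ nor $c_1$, and thus it is $B_m$. So this permutation shows $C_m$
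between $A_m$ and $B_m$. By symmetry, each of $A_m$ and $B_m$ also lies
between the other two sets in some permutation. For a point set, the three
permutations come from projections onto pairwise nonparallel lines, and a
large triangle with sides parallel to these lines encloses $P$. This proves
(ii).

Finally, let $j\le\lceil m/2\rceil$, so that $2j-1\le m$. By (\ref{list})
and (\ref{sets}), $a_j|b_j$ is a $(2j-1)$-transposition, and one side of
$a_jb_j$ is $A_{j-1}\cup B_{j-1}$. The corresponding statements hold for
$b_jc_j$ and $c_ja_j$. Once $A_{j-1}\cup B_{j-1}\cup C_{j-1}$ is deleted,
these three pairs are $0$-edges, so the convex hull of what remains is the
triangle $a_jb_jc_j$. Part (iii) follows by induction on $j$.
\end{proof}

\section{Concluding remarks}

Optimality entered the proof in only two ways. We used that no crossing is
saved by deleting boundedly many points and adding twins to as many others,
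and we used that $\crg(P)\le0.3805\binom n4$. Theorems~\ref{exact} and
\ref{structure} therefore hold for every sufficiently large configuration
with these two properties. We have not tried to estimate $n_0$. The value
supplied by the proof is very large, because of Erd\H{o}s's theorem and the
sampling step.

The two parts of Corollary~\ref{triples}, combined with
Lemma~\ref{triangle}, exclude triangular blocks up to two different depths.
With $\delta=175/1458$, these depths are the fractions
\[
\frac{1-\sqrt{2\delta}}{2}=0.2550\ldots\qquad\text{and}\qquad
\frac{1-\sqrt{\delta}}{2}=0.3267\ldots
\]
of the number of points. The first applies to the optimal configuration
itself and the second to a sample of it.

The second fraction is close to $1/3$, but two obstacles keep
Theorem~\ref{exact} near $n/4$. One is that a single extra edge can be
amplified only in the configuration itself, where the first fraction
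applies. The other is that the cost we can charge to an excess is cubic in
the length of the range over which it grows. For an excess that starts much
later than $n/4$, this cost is smaller than the gap in (\ref{bounds}). To
cover the range $n/4<k<n/3$ one must in particular show that the three
clusters of an optimal set have exactly the same size, and we do not know
how to deduce this from Theorem~\ref{central}.

\end{document}
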